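\documentclass[a4paper,11pt]{revtex4-2}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\sP}{\#\mathsf{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vV}{Vec}

\begin{document}

\title{A complexity dichotomy for bulk-to-boundary anyon fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The logical operators of a topological code are governed by the anyons that its boundaries absorb and its domain walls transmit. For twisted quantum doubles, the corresponding fusion multiplicities are known as character sums over the gauge group. If a boundary couples $n$ layers of a code, these sums can have exponentially many terms. In this work, we determine for every finite group $G$ and every 3-cocycle whether this cost can be avoided. If each entry of the modular $S$-matrix either vanishes or has maximal modulus, we perform the sum and obtain a product formula. It holds for every boundary and every boundary anyon, and can be evaluated in time polynomial in $n$. This case includes non-Abelian phases, among them all type-III twists of Abelian groups. In every other case, we prove that computing the multiplicities is $\sP$-hard, and that it is $\NP$-hard even to decide whether a given anyon can tunnel into another one through a given domain wall. For untwisted models, the efficient case consists precisely of the 2-Engel groups, defined by the law $[[g,h],h]=1$.
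\end{abstract}

\maketitle

\section{Introduction}

Topologically ordered phases in two spatial dimensions store quantum information in a way that local perturbations cannot access~\cite{Kitaev2003}. Many of them are realized by exactly solvable fixed-point models, such as string-nets~\cite{LevinWen} and twisted gauge theories of finite groups~\cite{DW,HuWanWu}. A code built from such a model usually has boundaries, and several protocols for universal computation move information across domain walls between Abelian and non-Abelian regions~\cite{Laubscher,Davydova}. The most basic data of these defects are the multiplicities $m_{a,j}$ with which a bulk anyon $a$ turns into a boundary anyon $j$~\cite{KitaevKong}. Taking $j$ to be the vacuum gives the condensed anyons of a boundary and, after folding, the tunneling table of a domain wall.

For gauge theory models, these numbers have been computed in increasing generality. Ref.~\cite{Beigi} obtains the condensed anyons of untwisted models, and Ref.~\cite{Cong} treats their boundary anyons. Ref.~\cite{DavydovSimmons} computes the characters of Lagrangian algebras in the twisted case. Magdalena de la Fuente, Eisert and Bauer~\cite{MEB} derive from the microscopic model a formula for all $m_{a,j}$, valid for any group, twist and boundary. This formula is our starting point. More recently, Ref.~\cite{Twin} has given the anyon decomposition of arbitrary condensable algebras, and Ref.~\cite{Warman} has implemented it, together with the anyon maps of interfaces, in computer algebra.

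The general formulas in these works run over group elements or double cosets. This is harmless for a single small group. It becomes an obstacle when $n$ code layers meet at a common boundary or domain wall, since the gauge group is then $G^n$. For layers of toric codes, linear algebra replaces the sum. To our knowledge, it has not been determined for which other models a comparable shortcut exists.

Here we settle this question for all twisted quantum doubles. Call an anyon $a$ \emph{flat} if $|S_{ab}|\in\{0,d_ad_b\}$ for all $b$, where $S$ is the unnormalized $S$-matrix and $d_a$ is the quantum dimension. We prove the following for every fixed pair $(G,\omega)$.
\begin{enumerate}
\item If all anyons are flat, the sum of Ref.~\cite{MEB} collapses to a single term, Eq.~\eqref{eq:closed}. All multiplicities of all stacks can then be computed in polynomial time.
\item If some anyon is not flat, computing the multiplicities is $\sP$-hard and deciding whether they vanish is $\NP$-hard. This holds already for the vacuum boundary anyon.
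\end{enumerate}
Thus, unless $\mathsf{P}=\NP$, the first statement cannot be extended to any further $(G,\omega)$, even approximately. The precise formulation is Theorem~\ref{thm:main}.

Dichotomies of a related kind are known for the partition functions of a fixed topological field theory on a growing 3-manifold~\cite{BridgesSamperton,Galindo}. There, only Abelian anyon theories are efficient~\cite{Galindo}, whereas our efficient class contains non-Abelian ones. The complexity of multiplicities has also been studied for Lie groups and symmetric groups~\cite{CDW,Bravyi}. We borrow the word ``flat'' from the theory of groups whose conjugacy classes are cosets~\cite{BurkettLewis}. The 2-Engel groups have appeared in Ref.~\cite{ChangNgWang}, as the groups whose untwisted doubles have a trivial Torelli action in genus two. Our computational tools come from Refs.~\cite{FederVardi,BulatovGrohe,FHL}.

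The paper is organized as follows. Section~\ref{sec:tools} collects two hardness statements about finite Abelian groups. Section~\ref{sec:models} recalls the models and specifies the computational problem. In Section~\ref{sec:flat}, we describe flat anyons microscopically, and in Section~\ref{sec:closed} we derive their fusion multiplicities. Section~\ref{sec:hard} contains the core of the work, the proof that every other model is hard. We close with an outlook in Section~\ref{sec:conclusion}. Cocycle identities, group-theoretical calculations and algorithmic details are deferred to the appendices.

\section{Counting under linear constraints}\label{sec:tools}

The hardness of the fusion problem will be traced back to two questions about Abelian groups, which we treat first. Fix a finite Abelian group $E$ and a function $F:E\to\bZ_{\geq0}$ whose support $\Sigma$ is non-empty and is \emph{not} a coset of a subgroup. Subgroups $Y\leq E^n$ are specified by generators. Throughout, $\sP$-hardness refers to polynomial-time Turing reductions.

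Consider first the weighted count
\begin{equation}\label{eq:count}
Z_F(Y)=\sum_{y\in Y}\prod_{i=1}^nF(y_i).
\end{equation}
We use the following theorem of Bulatov and Grohe~\cite{BulatovGrohe}. Let $A$ be a fixed symmetric matrix with non-negative integer entries. Computing $\sum_{x}\prod_{\{v,v'\}}A(x_v,x_{v'})$ for an input graph is $\sP$-hard, unless the non-zero entries of $A$ form rank-one rectangular blocks with pairwise disjoint rows and columns. Here $x$ runs over all labelings of the vertices and the product runs over the edges.

Take $A(x,y)=F(x+y)$. For $s,s',s''\in\Sigma$, the entries $A(s,0)$, $A(s',0)$ and $A(s',s''-s')$ are positive. The block structure would force $A(s,s''-s')>0$, that is, $s-s'+s''\in\Sigma$, and $\Sigma$ would be a coset. So the graph problem is hard. Its value is $Z_F(Y)$ times the order of the kernel of the linear map $x\mapsto(x_v+x_{v'})_{\{v,v'\}}$, where $Y$ is the image of that map. Hence:
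\begin{quote}
(H1) Computing $Z_F(Y)$ is $\sP$-hard.
\end{quote}

The decision version goes back to Feder and Vardi~\cite{FederVardi}:
\begin{quote}
(H2) Given $Y\leq E^n$ and $w\in E^n$, it is $\NP$-hard to decide whether $w+Y$ meets $\Sigma^n$.
\end{quote}
We include a short proof. Call a subset of a finite Abelian group $W$ \emph{definable} if it is the projection to $W$ of $\Lambda\cap(W\times\Sigma^k)$, for some $k$ and some coset $\Lambda\subseteq W\times E^k$. Cosets and $\Sigma$ are definable, and so are non-empty intersections and affine images of definable sets. Consider a system of linear equations in which some variables must lie in a fixed definable set. Eliminating variables turns it into an instance of (H2).

Let $T$ be a non-empty definable set of minimal cardinality that is not a coset. No translation by $t\neq0$ preserves $T$, since otherwise its image modulo $\langle t\rangle$ would be a smaller example. Consequently, at most one reflection $t\mapsto\sigma-t$ preserves $T$. If $s,s'\in T$ and $s+s'$ is not this $\sigma$, then $T\cap(s+s'-T)$ is smaller than $T$ and hence a coset. It follows that the \emph{line} $s+\langle s'-s\rangle$ lies in $T$. There are now two cases.

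Suppose some line through two points of $T$ does not lie in $T$. After a translation the points are $0$ and $d$, so that $\sigma=d$ and $2d\neq0$. The set $T\cap\langle d\rangle$ is not a coset, so $T\subseteq\langle d\rangle$ by minimality. Assume that there is a $t\in T\setminus\{0,d\}$. The line through $0$ and $t$ contains $-t$, and reflecting gives $t+d\in T$. The line through $t$ and $t+d$ is $\langle d\rangle$, which forces $2t+d=\sigma$, that is, $2t=0$. The same argument for $d-t$ gives $2d=0$, a contradiction. Thus $T=\{0,d\}$, and for $t_i\in T$ the equation $t_1+t_2+t_3=d$ says that exactly one $t_i$ equals $d$.

Suppose instead that $T$ contains all its lines, and translate so that $0\in T$. For $s,t\in T$, the line through $-t$ and $s$ contains $t+2s$. So translation by $2s$ preserves $T$, and $2s=0$. Pick $s,t\in T$ with $s+t\notin T$. For bits $b_i\in\bZ_2$, the conditions $b_1s+b_2t\in T$ and $b_1+b_2+b_3=1$ say that exactly one bit is set.

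In both cases we have encoded positive one-in-three satisfiability, which is $\NP$-hard~\cite{Schaefer}. This proves (H2).

\section{Stacked models with boundary}\label{sec:models}

In this section, we recall the description of anyons and boundaries from Ref.~\cite{MEB}, in the language of representations. The cocycle identities used along the way are derived in App.~\ref{app:cocycles}.

\subsection{Bulk}

Let $G$ be a finite group and $\omega$ a normalized 3-cocycle. We may take the values of $\omega$ to be roots of unity. An anyon $a=(c,\rho)$ is an irreducible unitary representation of the tube algebra. It is a space $V=\bigoplus_{g\in c}V_g$, graded by a conjugacy class $c$, with unitaries $U(h):V_g\to V_{hgh^{-1}}$ that satisfy
\begin{equation}\label{eq:beta}
U(h')U(h)\big|_{V_g}=\beta_g(h',h)\,U(h'h)\big|_{V_g},\qquad
\beta_g(h',h)=\frac{\omega\big(h'hg(h'h)^{-1},h',h\big)\,\omega(h',h,g)}{\omega(h',hgh^{-1},h)}.
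\end{equation}
Each $V_g$ is an irreducible projective representation of the centralizer of $g$. Its dimension is $\dim\rho$, and $d_a=|c|\dim\rho$. We set $\chi_a(g,h)=\Tr U(h)|_{V_g}$ if $g\in c$ commutes with $h$, and $\chi_a(g,h)=0$ otherwise. The operator $U(g)$ is a scalar on $V_g$, so
\begin{equation}\label{eq:spin}
\chi_a(g,g)\neq0\qquad\text{for all }g\in c.
\end{equation}
Up to complex conjugation, the $S$-matrix~\cite{CGR} and the inverse relation are
\begin{equation}\label{eq:S}
S_{ab}=\sum_{g,h}\chi_a(g,h)\chi_b(h,g),\qquad
\chi_a(g,h)=\frac1{|G|}\sum_bS_{ab}\,\overline{\chi_b(h,g)}.
\end{equation}
The summand of $S_{ab}$ is invariant under simultaneous conjugation of $g$ and $h$.

\subsection{Boundaries and domain walls}

A boundary is given by a subgroup $H\leq G$ and $L$-symbols $\psi^\alpha(g,h)$, $\alpha\in G/H$, that obey the boundary pentagon equation
\begin{equation}\label{eq:pentagon}
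\omega(g,h,k)=\frac{\psi^\alpha(h,k)\,\psi^\alpha(g,hk)}{\psi^\alpha(gh,k)\,\psi^{k\alpha}(g,h)}.
\end{equation}
We abbreviate $\psi=\psi^H$. On $H\times H$, this is a cochain whose coboundary is $\omega|_H$. Conversely, every such cochain extends to $L$-symbols by the explicit formula \eqref{eq:thick}.

A boundary anyon is a pair $(x,\kappa)$. Here $x$ represents a double coset $HxH$, and $\kappa$ is an irreducible projective representation of $K_x=H\cap xHx^{-1}$ with cocycle $\Psi=\psi^H/\psi^{xH}$. The vacuum is $x=1$ with trivial $\kappa$. A bulk anyon defines a $\Psi$-projective representation of $K_x$,
\begin{equation}\label{eq:W}
W=\bigoplus_{g\in c\cap xH}V_g,\qquad
W(h)\big|_{V_g}=\frac{\psi(hgh^{-1},h)}{\psi(h,g)}\,U(h)\big|_{V_g},
\end{equation}
and the fusion multiplicity is the multiplicity of $\kappa$ in $W$. In terms of characters,
\begin{equation}\label{eq:sum}
m_{a,(x,\kappa)}=\frac1{|K_x|}\sum_{h\in K_x}\sum_{g\in xH}\Theta_a(g,h)\,\overline{\Tr\kappa(h)},\qquad
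\Theta_a(g,h)=\chi_a(g,h)\,\frac{\psi(g,h)}{\psi(h,g)}.
\end{equation}
This is the main formula of Ref.~\cite{MEB}, with the sum over $G/H$ removed by transitivity and up to the convention for complex conjugation of $\psi$. Our convention is fixed by Eqs.~\eqref{eq:beta} and \eqref{eq:pentagon}.

A \emph{mirror layer} is the model with cocycle $\overline\omega$. Its anyons are the complex conjugate representations $\bar a$. A \emph{stack} is the model with gauge group $G^n$ in which each factor is an ordinary layer or a mirror layer. Its anyons are tuples $a_1\boxtimes\dots\boxtimes a_n$, and $\beta$, $\chi$ and $S$ are products over the layers. Everything said so far applies to stacks. By folding, a domain wall between two stacks of ordinary layers is a boundary of a stack that contains mirror layers. The multiplicity for $a$ to tunnel into $b$ is that for $a\boxtimes\bar b$ to fuse to the vacuum.

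\subsection{The computational problem}\label{sec:problem}

We fix $(G,\omega)$ and let the number of layers grow. The input consists of
\begin{itemize}
\item the orientation of each layer and the bulk anyon in it,
\item generators of $H\leq G^n$ and a circuit for the $L$-symbols, which returns them as powers of a root of unity whose order is given in binary,
\item the element $x$, generators of a subgroup $J\leq K_x$, and the values on these generators of a one-dimensional $\Psi$-projective representation $\nu$ of $J$ that induces $\kappa$.
\end{itemize}
These data are promised to be consistent, and the output is $m_{a,(x,\kappa)}$.

The last item is a compact way to name a representation whose dimension may be exponential. It does not restrict either half of our result. In the efficient case $G$ turns out to be nilpotent. Then every $\kappa$ is induced in this way, because it lifts to a nilpotent central extension of $K_x$ and nilpotent groups are monomial~\cite{Isaacs}. In the hard case we only use the vacuum, for which $J=H$ and $\nu=1$.

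\section{Flat anyons}\label{sec:flat}

We now introduce the property that separates the two cases. It can be read off from the $S$-matrix of a single layer.

\begin{definition}
An anyon $a$ is \emph{flat} if $|S_{ab}|\in\{0,d_ad_b\}$ for every anyon $b$. A model is flat if all its anyons are.
\end{definition}

\subsection{General fixed-point models}\label{sec:general}

The definition makes sense for any unitary string-net model, and it already constrains the fusion at any boundary. By the Verlinde formula, the eigenvalues of fusion with $a$ are $S_{ab}/d_b$, and those of the antiparticle $a^*$ are their conjugates. So $a$ is flat if and only if
\begin{equation}
a\times a^*\times a=d_a^2\,a.
\end{equation}
Let $X$ be the non-negative matrix that describes fusing $a$ into the boundary in the presence of a boundary anyon. Its vacuum column is $(m_{a,j})_j$. Moving anyons to the boundary respects fusion and antiparticles~\cite{KitaevKong}, so $XX^TX=d_a^2X$.

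Hence $P=XX^T/d_a^2$ is a symmetric projector with non-negative entries. It fixes the positive vector $(d_j)_j$. By the Perron--Frobenius theorem, each irreducible block of $P$ projects onto the restriction of this vector. The vector $(m_{a,j})_j$ is fixed by $P$ as well. It is supported in a single block, because $P_{jk}\geq m_{a,j}m_{a,k}/d_a^2$. Together with $\sum_jm_{a,j}d_j=d_a$, this gives
\begin{equation}\label{eq:general}
m_{a,j}=\frac{d_a\,d_j}{\sum_{k:\,m_{a,k}>0}d_k^2}\qquad\text{whenever }m_{a,j}>0.
\end{equation}
For a flat anyon it therefore only remains to find out which multiplicities are non-zero.

\subsection{Topological gauge theory models}\label{sec:structure}

In a gauge theory, flatness amounts to three properties of $a=(c,\rho)$.
\begin{enumerate}
\item[(F1)] The class $c$ is a coset of a normal subgroup $N$.
\item[(F2)] There is a normal subgroup $M$ that commutes with all of $c$ and acts by scalars on each $V_g$, and $\chi_a(g,h)=0$ for $h\notin M$.
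\item[(F3)] For $h\in M$ and $n\in N$, the phase
\begin{equation}\label{eq:D}
D_h(g,n)=\frac{\chi_a(gn,h)}{\chi_a(g,h)\,\beta_h(g,n)}
\end{equation}
does not depend on $g\in c$.
\end{enumerate}

Suppose first that $a$ is flat. By Eq.~\eqref{eq:S}, $S_{ab}$ is the trace of the unitary $\bigoplus U_a(h)\otimes U_b(g)$, where the direct sum runs over commuting pairs $g\in c$, $h\in c_b$. This unitary acts on a space of dimension at most $d_ad_b$. So if $S_{ab}\neq0$, all such pairs commute and
\begin{equation}\label{eq:scalar}
U_a(h)\otimes U_b(g)=\zeta\quad\text{on }V_g\otimes V^b_h,
\end{equation}
with a phase $\zeta$ that is independent of $g$ and $h$.

For (F1) we follow Ref.~\cite{BurkettLewis}. Fix $g\in c$ and let $N=[g,G]$, so that $c\subseteq gN$. Taking for $b$ the pure charge with character $\chi$ gives $|\chi(g)|\in\{0,\chi(1)\}$. The second value occurs exactly if $\chi$ is a character of $G/N$. Column orthogonality yields $|G|/|c|=\sum_\chi|\chi(g)|^2=|G|/|N|$, and so $c=gN$.

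For (F2), let $M$ consist of all elements that commute with $c$ and act by scalars on every $V_g$. This is a normal subgroup. If $\chi_a(g,h)\neq0$, the second relation in Eq.~\eqref{eq:S} provides an anyon $b$ with $h\in c_b$ and $S_{ab}\neq0$. Then $h\in M$ by Eq.~\eqref{eq:scalar}.

For (F3), let $h\in M$ and choose such a $b$. On $V^b_h$, Eq.~\eqref{eq:scalar} gives $U_b(g)=\zeta\dim\rho/\chi_a(g,h)$ for all $g\in c$. Inserting this into $U_b(g)U_b(n)=\beta_h(g,n)U_b(gn)$ shows that $D_h(g,n)=U_b(n)^{-1}$, which is independent of $g$.

Conversely, suppose that all anyons satisfy (F1)--(F3). Since $M_a$ and $M_b$ are normal, $S_{ab}$ vanishes unless $c_b\subseteq M_a$ and $c_a\subseteq M_b$. In that case, fix $h\in c_b$ and consider the function $\varphi(g)=\chi_a(g,h)\chi_b(h,g)$ on $c_a$. It has constant modulus $\dim\rho_a\dim\rho_b$. As $N_a\subseteq M_b$ acts by scalars on $V^b_h$, we have
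\begin{equation}
\frac{\varphi(gn)}{\varphi(g)}=D_h(g,n)\,\frac{\chi_b(h,n)}{\dim\rho_b},
\end{equation}
independently of $g$. This ratio is therefore a character of $N_a$, and $\sum_g\varphi(g)$ either vanishes or has maximal modulus. By conjugation invariance, the sum is the same for every $h\in c_b$. Thus $|S_{ab}|\in\{0,d_ad_b\}$.

In summary, \emph{a flat anyon satisfies (F1)--(F3), and a model in which all anyons satisfy (F1)--(F3) is flat.}

\subsection{Examples}\label{sec:flatexamples}

\subsubsection{Abelian gauge groups}
Let $G$ be Abelian and $\omega$ arbitrary. Then $N$ is trivial, so (F1) and (F3) hold. The operators $U(h)$ commute up to phases, so each of them is either a scalar or traceless, which is (F2). All these models are flat, including the non-Abelian phases obtained from type-III cocycles.

\subsubsection{Untwisted models}
By Eq.~\eqref{eq:spin}, property (F2) implies $c\subseteq M$. In a flat model, every element thus commutes with all its conjugates. This is the 2-Engel law $[[g,h],h]=1$, and it implies that $G$ is nilpotent of class at most three~\cite{Levi,Robinson}. This conclusion holds for any $\omega$. For $\omega=1$ we prove the converse in App.~\ref{app:engel}, so \emph{the untwisted model is flat if and only if $G$ is 2-Engel.} Examples are all groups of class two and all groups of exponent three. The group $S_3$ is not 2-Engel. Neither is the dihedral group of order 16, where a generating rotation $u$ and a reflection $s$ satisfy $[[u,s],s]=u^4\neq1$.

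\subsubsection{Dependence on the twist}
Let $G$ be the product of $\bZ_2$ and the dihedral group of order 8. Its untwisted model is flat. Now let $\omega$ be the cup product of the non-trivial character of $\bZ_2$ with the extension class that defines the dihedral group of order 16. The resulting model has the same anyon theory as the untwisted model of that larger group~\cite{Naidu}, so it is not flat. Flatness is therefore not a property of $G$ alone.

\section{Bulk-to-boundary fusion of flat anyons}\label{sec:closed}

We now evaluate Eq.~\eqref{eq:sum} for a flat anyon $a$, at an arbitrary boundary. For a stack, $N$ and $M$ are the products of the corresponding groups of the layers.

\subsection{A closed formula}

If $c\cap xH$ is empty, the multiplicity vanishes. Otherwise, pick $g_0\in c\cap xH$. Then $c\cap xH=g_0(N\cap H)$. Moreover, $M\cap K_x=M\cap H$, because $M$ commutes with $g_0$. By (F2), only elements of this group contribute to Eq.~\eqref{eq:sum}.

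Write $\tau_h(g)=\psi(g,h)/\psi(h,g)$. If $h,n\in H$ and $h$ commutes with $g$ and $n$, the pentagon equation gives $\beta_h(g,n)=\tau_h(g)\tau_h(n)/\tau_h(gn)$, see App.~\ref{app:cocycles}. Therefore,
\begin{equation}\label{eq:B}
\frac{\Theta_a(gn,h)}{\Theta_a(g,h)}=D_h(g,n)\,\tau_h(n)\qquad\text{for }g\in c,\ n\in N\cap H,\ h\in M\cap H.
\end{equation}
This step uses only (F1) and (F2). By (F3), the ratio is independent of $g$, and we denote it by $B(n,h)$. Independence of $g$ makes $B$ multiplicative in $n$. It is also multiplicative in $h$, since it is the ratio of the scalars by which $W(h)$ acts on $V_{g_0n}$ and on $V_{g_0}$, and both have the cocycle $\Psi$. So $B$ is a bicharacter. We define
\begin{equation}
R=\{h\in M\cap H\;|\;B(n,h)=1\text{ for all }n\in N\cap H\},\qquad
\mu(h)=\frac{\Theta_a(g_0,h)}{\dim\rho}.
\end{equation}
The sum over $g=g_0n$ in Eq.~\eqref{eq:sum} is now a sum of a character over a group,
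\begin{equation}\label{eq:trace}
\Tr W(h)=\begin{cases}\dim\rho\,|N\cap H|\,\mu(h)&h\in R,\\0&h\in K_x\setminus R.\end{cases}
\end{equation}
Each $h\in R$ acts on all of $W$ as the scalar $\mu(h)$. Thus $\kappa$ can only occur in $W$ if it has the same property. If it does, all non-zero terms of the remaining sum are equal, and we obtain
\begin{equation}\label{eq:closed}
m_{a,(x,\kappa)}=
\begin{cases}
\displaystyle\dim\rho\,\dim\kappa\;\frac{|N\cap H|\,|R|}{|K_x|}&\text{if }\kappa(h)=\mu(h)\,\mathrm{Id}\text{ for all }h\in R,\\[8pt]
0&\text{otherwise.}
\end{cases}
\end{equation}
It suffices to test the condition on generators of $R$.

If $\kappa$ is induced from $(J,\nu)$, Frobenius reciprocity and Eq.~\eqref{eq:trace} give the equivalent form
\begin{equation}\label{eq:induced}
m_{a,(x,\kappa)}=\dim\rho\;\frac{|N\cap H|\,|R\cap J|}{|J|}\quad\text{if }\nu=\mu\text{ on }R\cap J,
\end{equation}
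and $m_{a,(x,\kappa)}=0$ otherwise. This leads to the following procedure.
\begin{enumerate}
\item Look up $N$, $M$ and $\chi_a$ layer by layer.
\item Find $g_0\in c\cap xH$. If there is none, return zero.
\item Compute generators of $N\cap H$ and $M\cap J$.
\item Obtain $R\cap J$ by intersecting $M\cap J$ with the kernels of $B(n,\cdot)$, for the generators $n$ of $N\cap H$.
\item Compare $\nu$ and $\mu$ on generators of $R\cap J$ and evaluate Eq.~\eqref{eq:induced}.
\end{enumerate}
Every step takes polynomial time, as shown in App.~\ref{app:algorithm}. The $L$-symbols are only used as a black box.

\subsection{Example: Abelian gauge groups}

For Abelian $G$ and $a=(g,\rho)$, we have $N=1$, $K_x=H$ and $R=M\cap H$. A non-zero multiplicity requires $g\in xH$ and equals
\begin{equation}
m_{a,(x,\kappa)}=\dim\rho\,\dim\kappa\;\frac{|M\cap H|}{|H|}.
\end{equation}
Take $G=\bZ_2^3$ with the type-III cocycle $\omega(g,h,k)=(-1)^{g_1h_2k_3}$, and the boundary $H=\bZ_2^2\times\{0\}$ with $\psi=1$ on $H$. For $g=0$ we have $R=H$, so the two charges that are trivial on $H$ condense. Each $g\in H\setminus\{0\}$ carries two anyons with $M=\langle g\rangle$, $\dim\rho=2$ and $\mu(g)=\pm1$. The one with positive sign condenses, with multiplicity $2\cdot2/4=1$. The total dimension of the condensate is $2+3\cdot2=|G|$, as it must be.

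\section{Bulk-to-boundary fusion in all other models}\label{sec:hard}

It remains to show that every model that is not flat is hard. We first introduce small boundaries, called gadgets, and explain how copies of them can be combined to realize the problems of Section~\ref{sec:tools}. We then show that a suitable gadget exists whenever the model is not flat.

\subsection{Gadgets}

A \emph{gadget} consists of a stack, a boundary $(K,\psi)$, a bulk anyon, and a surjective homomorphism $\pi:K\to Q$ onto an Abelian group. For $x=1$, Eq.~\eqref{eq:W} defines an ordinary representation $W$ of $K$. It splits into subrepresentations $W_u$, $u\in Q$, which collect the $V_g$ with $\pi(g)=u$. For a character $\xi\in\hat Q$, let
\begin{equation}
f(u,\xi)=\text{multiplicity of }\xi\circ\pi\text{ in }W_u.
\end{equation}
This is a non-negative function on the Abelian group $E=Q\times\hat Q$. We call its support the \emph{support of the gadget}. The exponent of $E$ divides the exponent $r$ of $G$. Complex conjugating all data gives the \emph{mirror gadget}, whose function is $f(u,\bar\xi)$.

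The simplest example is the \emph{diagonal gadget} $\Delta(a,K)$, defined for an anyon $a$ and a subgroup $K\leq G$. It has one ordinary layer and one mirror layer, and $K$ is embedded diagonally, so the two cocycles cancel. We take $\psi=1$, the anyon $a\boxtimes\bar a$, and $Q=K/K'$ with $K'$ the commutator subgroup. Then
\begin{equation}
W=\bigoplus_{g\in c\cap K}\End(V_g),
\end{equation}
with $K$ acting by conjugation. The sum of the identity operators over a $K$-class is invariant. So the support contains $(u,1)$ for every $u\in\pi(c\cap K)$, and its two projections are
\begin{equation}\label{eq:projections}
\pi(c\cap K)\subseteq Q\qquad\text{and}\qquad\{\text{one-dimensional characters of $K$ in $W$}\}\subseteq\hat Q.
\end{equation}

\subsection{Coupling gadgets by a domain wall}\label{sec:coupling}

Let $\cG_1,\dots,\cG_\ell$ be gadgets from a fixed finite list, and let $Y\leq E_1\times\dots\times E_\ell$ be any subgroup. We construct, in polynomial time, a boundary and a bulk anyon whose multiplicity for fusing to the vacuum is
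\begin{equation}\label{eq:simulation}
m=\sum_{y\in Y}\prod_{i=1}^\ell f_i(y_i)^2.
\end{equation}
Write $\bQ=\prod_iQ_i$ additively and $\pi=\prod_i\pi_i$. By linear algebra, we find polynomially many $\phi_j\in\hat\bQ$ and $w_j\in\bQ$ such that
\begin{equation}
Y=\{(u,\xi)\;|\;\phi_j(u)\,\xi(w_j)=1\text{ for }j=1,\dots,t\}.
\end{equation}

We stack all gadgets, all their mirror gadgets, and $t$ auxiliary blocks. A fixed power $G^s$ contains a cyclic group $\bZ_r$. An auxiliary block consists of $s$ ordinary and $s$ mirror layers, with this $\bZ_r$ embedded diagonally. It carries the vacuum anyon, and its cocycle is trivial on $\bZ_r$. The boundary subgroup is
\begin{equation}
H=\Big\{(k,k',z)\in\prod_iK_i\times\prod_iK_i\times\bZ_r^t\;\Big|\;\pi(k)=\pi(k')+\sum_jz_jw_j\Big\}.
\end{equation}
It is generated by the kernels of the $\pi_i$ and by lifts of generators of $\bQ\times\bZ_r^t$. As the boundary cochain, we take the product of the cochains of all gadgets and mirror gadgets with the bicharacter
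\begin{equation}
\eta\big((k,k',z),(\tilde k,\tilde k',\tilde z)\big)=\prod_j\phi_j\big(\pi(k')\big)^{\tilde z_j}.
\end{equation}
A bicharacter is a 2-cocycle, so this is a valid boundary. Eq.~\eqref{eq:thick} provides a circuit for its $L$-symbols. The bulk anyon is the product of the anyons of all constituents.

The multiplicity $m$ is the dimension of the $H$-invariant subspace of $W$. The auxiliary blocks carry no flux, so all fluxes in $W$ have $z=0$ and $\pi(k)=\pi(k')=u$ for some $u\in\bQ$. We first take invariants under the kernels of the $\pi_i$. What remains is a sum of lines labeled by $(u,\xi,\xi')$, with multiplicities $\prod_if_i(u_i,\xi_i)f_i(u_i,\bar\xi_i')$. An element $(\tilde k,\tilde k',\tilde z)\in H$ with $\pi(\tilde k')=v$ acts on such a line by
\begin{equation}
\xi\Big(v+\sum_j\tilde z_jw_j\Big)\,\xi'(v)\,\prod_j\phi_j(u)^{\tilde z_j},
\end{equation}
where the last factor is the contribution of $\eta$ to Eq.~\eqref{eq:W}. This phase is $1$ for all $v$ and $\tilde z$ if and only if $\xi'=\bar\xi$ and $(u,\xi)\in Y$. This proves Eq.~\eqref{eq:simulation}. The stack has equally many ordinary and mirror layers, so after unfolding, $m$ is a tunneling multiplicity at a domain wall between two identical stacks.

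Now assume that some gadget $\cG$ has a non-empty support $\Sigma\subseteq E$ that is not a coset. Taking all $\cG_i=\cG$, statement (H1) with $F=f^2$ shows that computing $m$ is $\sP$-hard.

For the decision problem, we have to remove the shift $w$ from an instance $(Y,w)$ of (H2). For each prime $p$ dividing $r$, choose $g_p\in G$ of order $p$ and an anyon $a_p$ whose class contains $g_p$. The support $\Sigma_p$ of $\Delta(a_p,\langle g_p\rangle)$ contains the element $e_p$ with flux $g_p$ and trivial character. By Eq.~\eqref{eq:projections}, it does not contain zero. We use $n+|\Sigma|$ copies of $\cG$, one copy of each of these diagonal gadgets, and the subgroup
\begin{equation}
Y'=\big\{\big(y+jw,\;(js)_{s\in\Sigma},\;(je_p)_p\big)\;\big|\;y\in Y,\ j\in\bZ_r\big\}.
\end{equation}
If $y+w\in\Sigma^n$, then $j=1$ gives a positive term in Eq.~\eqref{eq:simulation}. Conversely, consider any positive term. Since $je_p\in\Sigma_p$ for all $p$, the number $j$ is invertible modulo $r$. The middle entries give $j\Sigma\subseteq\Sigma$, and hence $j^{-1}\Sigma=\Sigma$. Then $y+jw\in\Sigma^n$ implies $j^{-1}y+w\in\Sigma^n$. So $m>0$ if and only if $w+Y$ meets $\Sigma^n$, and deciding this is $\NP$-hard.

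\subsection{Finding a gadget}\label{sec:finding}

We now make the opposite assumption, that \emph{the support of every gadget is empty or a coset}, and deduce that the model is flat. Under this assumption, both sets in Eq.~\eqref{eq:projections} are empty or cosets.

\subsubsection{The gauge group is nilpotent}

Suppose it is not. Then $G$ contains a minimal non-nilpotent subgroup. By Schmidt's theorem~\cite{Huppert}, such a group has the form $P\rtimes\langle y\rangle$, where $P$ is a $p$-group with $P'\leq Z(P)$, the quotient $P/P'$ is elementary Abelian, and $y$ acts on it irreducibly and non-trivially.

Let $c$ be the $G$-class of an element of $P\setminus P'$. There is an anyon with this class. By Eq.~\eqref{eq:projections}, the image of $c\cap P$ in $P/P'$ is a coset. It is invariant under $y$, so the underlying subgroup is either trivial or all of $P/P'$. The first case would give a non-zero vector fixed by $y$, which is impossible. So $c\cap P$ maps onto $P/P'$. In particular, $c\cap P'$ is non-empty. As $P'$ is Abelian, it is a coset $zP_0$ of a subgroup $P_0\leq P'$.

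For $v\in c\cap P$, the group $A_v=\langle v,P'\rangle$ is Abelian, so $c\cap A_v$ is a coset. It contains $z$, $v$ and the conjugates $v[v,k]$ for $k\in P$. Hence it also contains $z[v,k]$, and $[v,k]\in P_0$. These commutators generate $P'$, because $P'$ is central and $v$ takes all values modulo $P'$. Thus $P_0=P'$ and $1\in c$, a contradiction.

\subsubsection{Every anyon satisfies (F1) and (F2)}

Fix $a=(c,\rho)$. Let $M$ be the subgroup generated by all $h$ such that $\chi_a(g,h)\neq0$ for some $g$. It is normal, and it contains $c$ by Eq.~\eqref{eq:spin}. The representation of the gadget $\Delta(a,M)$ is the algebra $\cA=\bigoplus_{g\in c}\End(V_g)$, on which all of $G$ acts by conjugation with $U$. The one-dimensional characters of $M$ that occur in $\cA$ form a coset containing the trivial character. So they form a group $\Lambda$, which is invariant under $G$. We claim that $\Lambda$ is trivial.

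Otherwise, $\Lambda$ contains a non-trivial $G$-invariant character $\xi$. Indeed, we can repeatedly replace a non-invariant character by a non-trivial ratio of one of its conjugates and itself, and this process terminates because $G$ is nilpotent. The space of $T\in\cA$ with $U(h)TU(h)^{-1}=\xi(h)T$ for all $h\in M$ is then non-zero and $G$-invariant. Let $\{T_i\}$ be a Hilbert--Schmidt orthonormal basis of it. Both $\sum_iT_iT_i^\dagger$ and $\sum_iT_i^\dagger T_i$ commute with the tube algebra, and they have the same trace. By Schur's lemma, they equal the same scalar $\lambda>0$. For $h\in M$ commuting with $g$, we find
\begin{equation}
\lambda\,\chi_a(g,h)=\sum_i\Tr_{V_g}\!\big(U(h)T_iT_i^\dagger\big)
=\xi(h)\sum_i\Tr_{V_g}\!\big(U(h)T_i^\dagger T_i\big)=\xi(h)\,\lambda\,\chi_a(g,h).
\end{equation}
So $\xi$ is trivial on the generators of $M$, a contradiction.

Next, $M$ commutes with $c$. If not, the stabilizer in $M$ of some $g\in c$ is a proper subgroup. Since $M$ is nilpotent, it lies in a normal subgroup of prime index. The permutation representation of $M$ on the projectors onto the spaces $V_g$ would then contain a non-trivial one-dimensional character, which contradicts $\Lambda=1$.

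Finally, decompose $V_g$ into irreducible projective representations of $M$. Suppose one of them has dimension larger than one. By nilpotency, there is an element that does not act on it as a scalar but commutes with the action of $M$ up to phases. By Schur's lemma these phases are not all trivial, so they define a non-trivial element of $\Lambda$. Hence all constituents are one-dimensional. The ratio of any two of them lies in $\Lambda$, so they coincide. Thus $M$ acts by scalars, and (F2) holds.

Since $c\subseteq M$, the group $\langle c\rangle$ is Abelian. Applying Eq.~\eqref{eq:projections} to it shows that $c$ is a coset of the subgroup $N=\{n\,|\,cn=c\}$, which is normal. This is (F1).

\subsubsection{Every anyon satisfies (F3)}

Diagonal gadgets are insensitive to the phase of $\chi_a$, so we need a larger one. Fix $h\in M$ and let $A=\langle c,h\rangle$. This is an Abelian subgroup of $M$, which we write additively.

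For $g\in c$, the group $A$ acts by scalars on $V_g$, so $\beta_g$ is symmetric on $A$. The alternating trilinear form $\beta_x(y,z)/\beta_x(z,y)$ on $A$ is thus trivial whenever one argument lies in $\langle c\rangle$. As $A/\langle c\rangle$ is cyclic, the form is trivial altogether. This means that $\omega|_A$ has no type-III part. As shown in App.~\ref{app:cocycles}, it follows that for any Abelian group $K$ the cohomology class
\begin{equation}\label{eq:bilinear}
\Omega(\phi,\phi')=(\phi+\phi')^*[\omega]-\phi^*[\omega]-\phi'^*[\omega]\in H^3(K,U(1))
\end{equation}
is biadditive in the homomorphisms $\phi,\phi':K\to A$.

Let $\epsilon_j=(-1)^{j+1}$ and
\begin{equation}
K=\{(y_1,y_2,y_3,y_4;z)\in A^5\;|\;y_1-y_2+y_3-y_4=0\}.
\end{equation}
We embed $K$ into a stack of twelve layers, three for each $j=1,\dots,4$:
\begin{center}
\begin{tabular}{l|c|c}
layer&group element&anyon\\\hline
ordinary&$y_j+\epsilon_jz$&$a$\\
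mirror&$y_j$&$\bar a$\\
mirror&$\epsilon_jz$&vacuum
\end{tabular}
\end{center}
On $K$, the cocycle of the stack has the class $\sum_j\Omega(y_j,\epsilon_jz)=\Omega\big(\sum_j\epsilon_jy_j,z\big)=0$. So there is a boundary $(K,\psi)$, and we obtain a gadget with $Q=K$.

Let $b$ be the anyon of the stack. It satisfies (F1) and (F2), since each layer does. Its fluxes in $K$ are the elements $k=(y;0)$ with all $y_j\in c$. On the space with flux $k$, the group $K$ acts by the character $\xi_k=\Theta_b(k,\cdot)/\dim\rho_b$. The support of the gadget is therefore the graph of the map $k\mapsto\xi_k$.

Let $n\in N$ and $\mathbf n=(n,n,0,0;0)$. Since the graph is a coset, $\xi_{k+\mathbf n}/\xi_k$ does not depend on $k$. We evaluate this character at $(0,0,0,0;h)$ and apply Eq.~\eqref{eq:B} to the stack. The phase $D$ is a product over the layers, and it equals $1$ in any layer where the shift or the evaluation point is zero. Only two layers remain, and we conclude that
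\begin{equation}
D_h(y_1,n)\,D_{-h}(y_2,n)
\end{equation}
does not depend on $k$. Comparing $k=(g,g,g,g;0)$ with $k=(g',g,g,g';0)$ gives $D_h(g,n)=D_h(g',n)$ for all $g,g'\in c$. This is (F3), and by Section~\ref{sec:structure} the model is flat.

\subsection{The dichotomy}

A model that is not flat thus has a gadget whose support is neither empty nor a coset, and Section~\ref{sec:coupling} applies to it. This gadget depends only on $(G,\omega)$. Together with Sections~\ref{sec:flat} and~\ref{sec:closed}, we have proven our main result.

\begin{theorem}\label{thm:main}
Fix a finite group $G$ and a 3-cocycle $\omega$, and consider the problem of Section~\ref{sec:problem} for stacks of $\vV^\omega(G)$ models.
\begin{enumerate}
\item If $|S_{ab}|\in\{0,d_ad_b\}$ for all anyons $a,b$ of a single layer, then every bulk-to-boundary fusion multiplicity, at every boundary of every stack, is given by Eq.~\eqref{eq:closed} and can be computed in polynomial time.
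\item Otherwise, computing the multiplicities is $\sP$-hard and deciding whether they are non-zero is $\NP$-hard. Both statements hold already for the tunneling multiplicities at domain walls between two identical stacks.
\end{enumerate}
The first case occurs for every $\omega$ if $G$ is Abelian, and for no $\omega$ if $G$ is not 2-Engel. For $\omega=1$, it occurs if and only if $G$ is 2-Engel.
\end{theorem}

In the second case, the multiplicities cannot be approximated to any multiplicative factor in polynomial time unless $\mathsf{P}=\NP$, since such an approximation would decide whether they vanish. For $\omega=1$, mirror layers are ordinary layers, so the hard instances are also boundaries of a stack of identical layers.

\subsection{Example: $\vV(S_3)$}

For the untwisted $S_3$ model, a hard family can be written down directly. Take a connected graph with oriented edges and assign one layer to each edge. Let $H$ be the group of $\bZ_3$-valued flows on the graph, embedded through $\bZ_3\leq S_3$, and let $\psi=1$. Put the two-dimensional pure charge into every layer.

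On $\bZ_3$, this charge is the sum of the two non-trivial characters. So the multiplicity for fusing to the vacuum counts the characters of $\bZ_3^n$ that are trivial on $H$ and non-trivial on every edge. The characters trivial on flows are the differences of $\bZ_3$-labelings of the vertices. Hence
\begin{equation}
m=\tfrac13\,\#\{\text{proper 3-colorings of the graph}\},
\end{equation}
and the anyon condenses if and only if the graph is 3-colorable.

\section{Conclusion and outlook}\label{sec:conclusion}

We have determined for which twisted quantum doubles the bulk-to-boundary fusion multiplicities of many layers can be computed efficiently. For flat models, the character sum of Ref.~\cite{MEB} reduces to a ratio of subgroup orders and one comparison of phases. For all other models, even the vanishing of a tunneling multiplicity is $\NP$-hard to decide. The dividing line can be read off from the $S$-matrix of a single layer, and it does not coincide with the line between Abelian and non-Abelian phases.

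For the design of codes, this means that domain walls between many layers of a flat model, such as the quantum double of the dihedral group of order 8, can be checked efficiently for the anyons they transmit. For models such as the quantum double of $S_3$, an efficient check has to exploit additional structure of the wall. Our hardness statements concern the worst case and do not exclude such structured families.

Several questions remain open. Eq.~\eqref{eq:general} holds for flat anyons in arbitrary unitary string-net models, but we have proven the dichotomy only for gauge theories. An extension would first require a compact description of the boundaries of general stacks. For non-trivial twists, our hard instances contain layers of both orientations, and we do not know whether one orientation always suffices. Finally, it would be interesting to find the corresponding dividing line for loop excitations at boundaries of 3+1-dimensional models.

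\appendix

\section{Cocycle identities}\label{app:cocycles}

\subsection{Bulk}

If $h$ commutes with $g$, Eq.~\eqref{eq:beta} gives $\beta_g(g,h)=\beta_g(h,g)=\omega(g,h,g)$. So $U(g)$ commutes with the irreducible action of the centralizer on $V_g$, which proves Eq.~\eqref{eq:spin}.

For commuting $g,h$, write $g'=kgk^{-1}$ and $h'=khk^{-1}$. Comparing $U(h')U(k)$ with $U(k)U(h)$ yields $\chi_a(g',h')=T_k(g,h)\chi_a(g,h)$, with
\begin{equation}
T_k(g,h)=\frac{\beta_g(h',k)}{\beta_g(k,h)}
=\frac{\omega(g',h',k)\,\omega(h',k,g)\,\omega(k,g,h)}{\omega(h',g',k)\,\omega(g',k,h)\,\omega(k,h,g)}.
\end{equation}
Exchanging $g$ and $h$ inverts this phase. This gives the conjugation invariance of the summand of $S_{ab}$. It also shows that $(g,h)\mapsto\overline{\chi_a(h,g)}$ transforms like a character. By the orthogonality relations for projective characters of the centralizers, the $\chi_b$ are an orthonormal basis of the functions with this transformation law, for the inner product $\frac1{|G|}\sum_{g,h}$. Expanding in this basis gives the second relation in Eq.~\eqref{eq:S}.

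\subsection{Boundary}

For arbitrary $g$ and $h$, let $g'=hgh^{-1}$ and $t^\alpha_g(h)=\psi^\alpha(h,g)/\psi^\alpha(g',h)$. We insert Eq.~\eqref{eq:pentagon} for each of the three factors $\omega$ in Eq.~\eqref{eq:beta}. Four of the twelve $L$-symbols cancel, and the rest combine to
\begin{equation}\label{eq:master}
\beta_g(h',h)=\frac{\psi^\alpha(h',h)}{\psi^{g\alpha}(h',h)}\cdot\frac{t^\alpha_g(h)\;t^{h\alpha}_{g'}(h')}{t^\alpha_g(h'h)}.
\end{equation}
For $\alpha=H$, $g\in xH$ and $h,h'\in K_x$, this says that $W(h)=U(h)/t^H_g(h)$ is a $\Psi$-projective representation, as claimed in Eq.~\eqref{eq:W}. Next, substitute $(g,h',h)\to(h,g,n)$ with $\alpha=H$, where $h,n\in H$ and $h$ commutes with $g$ and $n$. The first factor becomes $1$, and we obtain $\beta_h(g,n)=\tau_h(g)\tau_h(n)/\tau_h(gn)$, as used in Eq.~\eqref{eq:B}.

A cochain $\psi$ on $H$ with coboundary $\omega|_H$ is extended to $L$-symbols by the passage from thin to thick boundaries of Ref.~\cite{MEB}. Choose coset representatives, with $1$ representing $H$. Let $r_0,r_1,r_2$ represent $\alpha,h\alpha,gh\alpha$, and set $\tilde h=r_1^{-1}hr_0$ and $\tilde g=r_2^{-1}gr_1$. In our conventions,
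\begin{equation}\label{eq:thick}
\psi^\alpha(g,h)=\psi(\tilde g,\tilde h)\,\frac{\omega(g,r_1,\tilde h)}{\omega(g,h,r_0)\,\omega(r_2,\tilde g,\tilde h)}.
\end{equation}
To verify Eq.~\eqref{eq:pentagon}, let $r_0,\dots,r_3$ represent $\alpha,k\alpha,hk\alpha,ghk\alpha$ and define $\tilde g,\tilde h,\tilde k$ accordingly. The cocycle condition for the quadruples $(g,h,k,r_0)$, $(g,h,r_1,\tilde k)$, $(g,r_2,\tilde h,\tilde k)$ and $(r_3,\tilde g,\tilde h,\tilde k)$ shows that the fraction contributes $\omega(g,h,k)/\omega(\tilde g,\tilde h,\tilde k)$. The factor $\psi$ contributes $\omega(\tilde g,\tilde h,\tilde k)$.

\subsection{Abelian groups}

Every class in $H^3(A,U(1))$, for $A$ finite Abelian, is a sum of classes of types I, II and III~\cite{Propitius}. The form $\beta_x(y,z)/\beta_x(z,y)$ is the total antisymmetrization of $\omega$ and depends only on its class. It is trivial for types I and II, and its values on triples of generators of $A$ determine the type-III coefficients. So if it is trivial, only types I and II occur.

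These classes have the form $\xi\cup\delta\xi'$, where $\xi,\xi'\in\hat A=H^1(A,U(1))$ and $\delta\xi'\in H^2(A,\bZ)$ is the image under the Bockstein map. Their pullback along $\phi:K\to A$ is $(\xi\circ\phi)\cup\delta(\xi'\circ\phi)$. Each of the two factors is additive in $\phi$. Hence the class in Eq.~\eqref{eq:bilinear} is a sum of terms $(\xi\circ\phi)\cup\delta(\xi'\circ\phi')+(\xi\circ\phi')\cup\delta(\xi'\circ\phi)$, and is biadditive.

\section{Untwisted models of 2-Engel groups}\label{app:engel}

We write $[x,y]=x^{-1}y^{-1}xy$, $x^y=x[x,y]$ and $[x,y,z]=[[x,y],z]$. By Levi's theorem~\cite{Levi,Robinson}, a 2-Engel group has class at most three and satisfies $[x,y,z]=[y,z,x]=[x,z,y]^{-1}$. In particular, commutators commute with each other, and $[x,[y,z]]=[x,y,z]^{-1}$. Expanding with the identity $[x,uv]=[x,v][x,u][x,u,v]$ gives
\begin{equation}\label{eq:engel}
[x,y]\,[x,z]=\big[x,\;yz[y,z]\big].
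\end{equation}
Let $G$ be 2-Engel, $\omega=1$, $a=(c,\rho)$ and $g\in c$. By Eq.~\eqref{eq:engel}, the commutators $[g,y]$ form a subgroup $N=[g,G]$, which is normal. So $c=gN$, which is (F1).

Let $C$ be the centralizer of $g$. For $h\in C$ we have $[g^y,h]=[g,y,h]=[g,h,y]^{-1}=1$. So $C$ centralizes all of $c$ and is normal in $G$. It is again 2-Engel, so the $C$-class of $h$ is $h[h,C]$. The class sum acts on $V_g$ as $\rho(h)\sum_{n\in[h,C]}\rho(n)$. Since $\rho$ is irreducible, this vanishes unless $[h,C]\subseteq\ker\rho$. Hence the character of $\rho$ is supported on
\begin{equation}
M=\{h\in C\;|\;[h,C]\subseteq\ker\rho\},
\end{equation}
which is the subgroup acting by scalars. For $h\in M$, $k\in C$ and $y\in G$,
\begin{equation}
[h^y,k]=[h,k]\,[h,y,k]=[h,k]\,\big[h,[k,y]\big]\in\ker\rho,
\end{equation}
because $[k,y]\in C$. So $M$ is normal in $G$ and is the same for every element of $c$. This is (F2).

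Let $\lambda$ be the character by which $M$ acts on $V_g$. Using $[h,y^{-1}]=[h,y]^{-1}$, we get for $h\in M$
\begin{equation}
\chi_a\big(g[g,y],h\big)=\chi_a\big(g,h^{y^{-1}}\big)=\chi_a(g,h)\,\lambda([h,y])^{-1}.
\end{equation}
Applying Eq.~\eqref{eq:engel} with $x=g$ and with $x=h$ shows that $n\mapsto\chi_a(gn,h)/\chi_a(g,h)$ is a homomorphism on $N$. Since $\beta=1$, this is (F3).

\section{Computing with subgroups of $G^n$}\label{app:algorithm}

The group $G^n$ acts faithfully on $n|G|$ points, so we can use the following facts about permutation groups given by generators~\cite{FHL,Seress}. Orders and membership can be computed in polynomial time, and a member can be expressed through the generators by a straight-line program of polynomial length. For a subgroup of bounded index with an efficient membership test, one can compute coset representatives and a polynomially bounded set of generators.

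Let $N=\prod_iN_i$ and let $H_j$ consist of the elements of $H$ whose first $j$ components lie in the respective $N_i$. Each $H_{j+1}$ has index at most $|G|$ in $H_j$. Descending this chain computes $H_n=N\cap H$. The group $M\cap J$ is obtained in the same way.

To find $g_0$, suppose that $x_j\in xH$ has its first $j$ components in the required classes, starting from $x_0=x$. All elements of $xH$ with this property form the coset $x_jH_j$. Whether the next component is also correct only depends on the coset of $H_{j+1}$. So we either find $x_{j+1}$ among at most $|G|$ candidates or learn that $c\cap xH$ is empty. The same descent with trivial $N_i$ finds the lexicographically first element of any coset. With the identity ordered first, these are suitable representatives for Eq.~\eqref{eq:thick}.

The phases $\mu$ and $B$ are products of tabulated single-layer roots of unity and a bounded number of $L$-symbols, so they can be evaluated exactly. Each $B(n,\cdot)$ is a character of a group whose exponent divides $r$, so its kernel has index at most $r$. This gives $R\cap J$ in polynomially many steps of bounded index. Finally, $\nu$ is evaluated along a straight-line program using $\nu(h'h)=\nu(h')\nu(h)/\Psi(h',h)$. The ratio $\nu/\mu$ is an ordinary character of $R\cap J$, so it suffices to test it on generators.

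\end{document}
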